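# String Spreading and the Location of Information on the Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** To an outside observer, a string falling toward a black hole spreads with a mean square radius linear in time. We determine where its information is, for a free string at late times. The information in the vibrations occupies a disc whose radius, $\sqrt{2\alpha'}\,t/4M$, is itself linear in time. Every string-size patch inside the disc holds a complete classical record of the shape of the string. A region which omits even one such patch holds none of the quantum information. The time to fill a flat horizon is proportional to its diameter. For a Schwarzschild black hole this gives the estimate $M^2$ in place of $M^3$.

## I. Introduction

Black hole complementarity answers the information paradox [1] by asserting that an outside observer finds the information of infalling matter on the stretched horizon [2]. Susskind showed that a free string provides a model of this process [3]. The redshift resolves more and more of its zero-point motion [4], and the mean square radius grows like $\alpha' t/M$. He proposed that the information diffuses over the same area and covers the horizon at $t\sim M^3$.

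In this paper we calculate how much of the information can be extracted from a given region of the horizon. At late times there is a disc of radius

$$R(t)=\sqrt{2\alpha'}\;\frac{t}{4M}\tag{1}$$

with the following properties:

1) Outside the disc nothing can be learned about the state of the string.

2) Every patch of string size inside the disc contains a complete record of the coordinates of the vibrational modes.

3) The quantum information in these modes can be recovered from a region containing the disc. It cannot be recovered from a region which leaves out one patch.

The usual reasoning is that the information is wherever the string is, and that nearly all of the string lies within a few root mean square radii. Mezhlumian, Peet and Thorlacius refined this picture into a branching diffusion, which they interpreted as thermalization, and again found a time of order $M^3$ [5]. Later work treated commutators of string fields [6], longitudinal spreading [7] and out-of-time-order correlators [8]. To our knowledge none of it determines what can be decoded from a region. We will find that the usual reasoning holds for worldsheet fermions but fails for the vibrations. A vanishing fraction of the string, far out in the tail, has a copy of them.

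The nearest precedents are in probability theory. The local density of a branching random walk is governed by a random analytic function [9], and the corresponding analyticity is known for logarithmically correlated fields [10]. Such a field can be reconstructed from its exponential [11,12], and from the set on which it is exceptionally large [12]. Here we show that a linear measurement in a target space patch of fixed size is enough, and deduce what an arbitrary quantum measurement can achieve.

## II. The Location of Information

Consider a closed string in the light cone frame with $d$ flat transverse directions, and set $\alpha'=1$. As in [3], finite time resolution means that only the modes $l\le n$ are kept:

$$X(\sigma)=x_0+\sum_{l=1}^{n}\frac{a_l\cos l\sigma+b_l\sin l\sigma}{\sqrt l}.\tag{2}$$

Let $\xi$ be the list of all components of $x_0,a_l,b_l$, for all $l$. Take as reference the oscillator ground state with a Gaussian wave packet for $x_0$, so that the $\xi$ are independent Gaussians of unit variance. Averages in this state are written $\mathbb E$. Any state is the reference wave function multiplied by a function $\Psi(\xi)$ with $\mathbb E|\Psi|^2=1$. Each component of $X(\sigma)$ has variance

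$$\tau=1+\sum_{l\le n}\frac1l=\ln n+O(1).$$

Put $N=2n+1$, $\sigma_j=2\pi j/N$ and $X_j=X(\sigma_j)$. The $N$ positions $X_j$ are an invertible linear function of the retained modes. The truncated string is therefore exactly a system of $N$ bits [13].

We localize operators as in studies of target space entanglement [14]. Given a region $A$, divide the Hilbert space into sectors according to which bits lie in $A$. An operator is *in $A$* if it preserves each sector and there acts only on the bits in $A$, keeping them in $A$. Such operators commute with the operators in the complement of $A$.

Two numbers will measure the information in $A$. The first is the distinguishability of two states,

$$\Delta_A=\sup\big(\langle\Psi|O|\Psi\rangle-\langle\Psi'|O|\Psi'\rangle\big),$$

where $O$ is in $A$ and $0\le O\le1$. For the second, store a $q$-level system in orthonormal states $\Psi_1,\dots,\Psi_q$. A decoder transfers the contents of $A$ to a $q$-level memory. In the Heisenberg picture it is a completely positive, unit preserving map $\mathcal D$ from $q\times q$ matrices to operators in $A$. The best entanglement fidelity is

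$$f_A=\sup_{\mathcal D}\frac1{q^2}\sum_{\mu,\nu}\langle\Psi_\mu|\,\mathcal D\big(|\mu\rangle\langle\nu|\big)\,|\Psi_\nu\rangle .$$

Fix $0<\eta<1/2$ and $0<r\le1$, both as small as desired. A *patch* is a ball of radius $r$ centered at $\tau\gamma$, with $|\gamma|\le\sqrt2-\eta$. The *outer disc* is the set $|x|\le(\sqrt2+\eta)\tau$. Regions and patches may depend on $n$ in any way. We distinguish three cases:

(a) $A$ contains the outer disc.

(b) $A$ contains a patch, and so does its complement.

(c) $A$ does not meet the outer disc.

Our main result is that for any fixed states, as $n\to\infty$,

$$
(\Delta_A,\;f_A)\;\longrightarrow\;
\begin{cases}
\Big(\sqrt{1-|\langle\Psi|\Psi'\rangle|^2}\,,\ \ 1\Big)&\text{(a)}\\[6pt]
\Big(\tfrac12\,\mathbb E\,\big|\,|\Psi|^2-|\Psi'|^2\big|\,,\ \ 1/q\Big)&\text{(b)}\\[6pt]
\big(0\,,\ \ 1/q^2\big)&\text{(c)}
\end{cases}\tag{3}
$$

The middle line is what one would get by measuring all the $\xi$ and discarding the string. It is the same whether $A$ is a single patch or the whole plane less a single patch.

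As an example, the two helicity states of the bosonic graviton have

$$\Psi_\pm\propto(a_1^1\pm ia_1^2)^2+(b_1^1\pm ib_1^2)^2 .$$

They are orthogonal, but $|\Psi_+|=|\Psi_-|$. In the limit, no region which omits a patch can tell them apart. The two linear polarizations have different $|\Psi|$, and every patch retains a finite ability to distinguish them.

The radius $\sqrt2\,\tau$ has a familiar origin. The mean density of bits is $N(2\pi\tau)^{-d/2}e^{-x^2/2\tau}$, with $N\sim e^\tau$. This is the impact parameter profile of Regge exchange [15,8]. Its exponent changes sign at $|x|=\sqrt2\,\tau$, which is also the known position of the front of a branching diffusion [16]. This counting accounts for (a) and (c). The new statement is (b), which shows that the information changes character at the front and nowhere inside it.

The derivation of (3) rests on one estimate, proved in Section III. Let $\beta$ be a multi-index and define the normal ordered monomial

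$$:\!X^\beta\!:\;=\;\partial_z^\beta\, e^{z\cdot X-\tau z^2/2}\big|_{z=0}.$$

For every patch there is a smooth real function $F$, supported in the patch, such that for all real weights with $|\phi_j|\le1$

$$\mathbb E\,\Big|\frac1N\sum_j\phi_jF(X_j)-\frac1N\sum_j\phi_j:\!X_j^\beta\!:\Big|\le\frac C\tau .\tag{4}$$

The constant depends only on $d,\eta,r$ and $\beta$.

With $\phi_j=1$ the measurement makes no use of the labels of the bits. The density of longitudinal momentum in one patch then gives every multipole moment of that density over the whole plane. With $|\beta|=1$ and $\phi_j=1$, $\cos l\sigma_j$ or $\sin l\sigma_j$, the second sum in (4) is exactly a component of $x_0$, $a_l/2\sqrt l$ or $b_l/2\sqrt l$.

Thus for each coordinate $\xi_i$ there is a function $T_i$ of the bits in the patch which converges to $\xi_i$ in probability. This holds in every state, since $|\Psi|^2$ is integrable. In particular $e^{isT_i}\to e^{is\xi_i}$ strongly for all real $s$.

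To derive (3) we find the possible weak limits of decoders. Every sequence of decoders has a weakly convergent subsequence, and the quantities being maximized are weakly continuous. The optimization defining $\Delta_A$ is included by taking $q=2$ and $O=\mathcal D(|1\rangle\langle1|)$.

Begin with (b). Let $O_n$ be a bounded sequence of operators in $A$ with weak limit $O$. Construct the $T_i$ from a patch in the complement. They commute with $O_n$, so for any two vectors

$$\langle e^{-isT_i}\Phi|O_n\Phi'\rangle=\langle\Phi|O_n\,e^{isT_i}\Phi'\rangle .$$

In the limit, $O$ commutes with every $e^{is\xi_i}$. These unitaries generate the algebra of bounded functions of $\xi$, which is its own commutant. Hence $O$ is a function of $\xi$, and a limiting decoder has the form

$$\mathcal D(m)=\mathrm{tr}\,[\omega(\xi)\,m],\tag{5}$$

where $\omega(\xi)$ is a $q\times q$ density matrix.

Conversely, every decoder (5) can be approached from $A$. Approximate $\omega$ in probability by a continuous density matrix depending on finitely many $\xi_i$. Then replace these by the $T_i$ of a patch contained in $A$.

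It remains to optimize (5) at each $\xi$. For $\Delta_A$, take $O$ to be the indicator of $|\Psi|>|\Psi'|$. For $f_A$, the largest value of $\sum\bar\Psi_\mu\omega_{\nu\mu}\Psi_\nu$ is $\sum|\Psi_\mu|^2$, whose average is $q$. This proves (b).

For the other cases, the probability that some bit lies beyond the outer disc is at most

$$C\tau^{d/2}\exp\big[\tau-(\sqrt2+\eta)^2\tau/2\big]\to0 .$$

The projector $\Pi$ onto configurations with all bits in the outer disc therefore tends strongly to 1.

In case (c), an operator in $A$ acts as a number on the range of $\Pi$. The limiting decoders are then (5) with constant $\omega$, which gives $0$ and $1/q^2$.

In case (a), take any decoder $\mathcal D$ on the full Hilbert space. Let $\mathcal D_n$ be its expectation value in the ground state of the modes $l>n$. The decoder

$$\Pi\,\mathcal D_n(m)\,\Pi+(1-\Pi)\,\frac{\mathrm{tr}\,m}{q}$$

is in $A$ and converges weakly to $\mathcal D$. So $\Delta_A$ and $f_A$ approach their unrestricted values, and (3) follows.

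Level matching causes no difficulty. Physical states are invariant under shifts of $\sigma$, so any decoder may be averaged over cyclic relabelings of the bits without changing its performance. Note also that the upper bounds in (b) use only that the observer's operators commute with the bit densities in the omitted patch. They hold for any smaller class of operators, such as those which cannot read the labels.

## III. The Record in a Patch

We now prove (4). The density at the point $\tau u$ is an analytic function of $u$, up to exponentially small noise. A patch covers a range of $u$ of order $1/\tau$. The noise is small enough to allow continuation from this range to the origin.

For complex $z=u+ik$ define

$$V(z)=\frac1N\sum_j\phi_j\,e^{z\cdot X_j-\tau z^2/2}.$$

The second sum in (4) is $\partial^\beta V(0)$. Put $\delta=\eta/8$ and $u_0=\sqrt2-4\delta$. We first show that for $|u|\le u_0$

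$$\mathbb E|V(u+ik)|\le C\qquad\text{if }|k|\le3\delta,\tag{6}$$

$$e^{-\tau k^2/2}\,\mathbb E|V(u+ik)|\le C\tau(1+|k|)\,e^{-\delta^2\tau/2}\qquad\text{if }|k|\ge\delta .\tag{7}$$

Here and below, $C$ and $c$ are positive constants independent of $n$, $\phi$, $k$ and the position of the patch.

Turn on the modes an octave at a time. Let $X^{(s)}$ contain $x_0$ and the retained modes with $l<2^s$. The index $s$ runs from $0$ to the first value $S$ with $2^S>n$. The variance of $X^{(s)}$ is $\tau_s=s\ln2+O(1)$. Let $V_s$ be $V$ with $X^{(s)},\tau_s$ in place of $X,\tau$. Averaging $V_s$ over its last octave gives $V_{s-1}$.

For a function $Y$ of a standard Gaussian vector $G$, the Maurey–Pisier inequality [17] states that

$$\mathbb E|Y-\mathbb EY|\le\frac\pi2\,\mathbb E|\nabla Y| .$$

It follows by differentiating $Y(G\sin\vartheta+G'\cos\vartheta)$ over $0\le\vartheta\le\pi/2$, with $G'$ an independent copy of $G$. We apply it to $V_s$ as a function of the last octave, with the earlier modes held fixed.

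Set $L=2^s$ and write $V_s=e^{k^2\tau_s/2}\sum_jw_j$, so that

$$|w_j|\le N^{-1}\exp\big(u\cdot X_j^{(s)}-\tau_su^2/2\big).$$

With $\hat w(l)=\sum_jw_je^{il\sigma_j}$,

$$|\nabla V_s|^2=|z|^2e^{k^2\tau_s}\sum_{l}\frac{|\hat w(l)|^2+|\hat w(-l)|^2}{2l},$$

where $l$ runs over the retained modes with $L/2\le l<L$. The sum is at most

$$\frac2L\sum_{|l|<2L}\Big(1-\frac{|l|}{2L}\Big)|\hat w(l)|^2=\sum_{j,j'}w_j\bar w_{j'}\,\frac{\sin^2L\sigma_{jj'}}{L^2\sin^2(\sigma_{jj'}/2)} ,$$

where $\sigma_{jj'}\in[0,\pi]$ is the distance between $\sigma_j$ and $\sigma_{j'}$. The kernel is bounded by $C/(1+L^2\sigma_{jj'}^2)$.

Divide the circle into $L$ equal arcs $I$ and let $m_I=\sum_{\sigma_j\in I}|w_j|$. The kernel is summable over separations of arcs, and $2m_Im_{I'}\le m_I^2+m_{I'}^2$. The double sum is therefore at most $C\sum_Im_I^2$.

Choose $p=\sqrt2/u_0$, which lies between 1 and 2. Since $L<N$, an arc contains at most $2N/L$ bits. Minkowski's inequality gives

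$$(\mathbb E\,m_I^p)^{1/p}\le\frac2L\,e^{(p-1)u_0^2\tau_s/2}.$$

Consequently

$$\mathbb E\Big(\sum_Im_I^2\Big)^{1/2}\le\Big(\sum_I\mathbb E\,m_I^p\Big)^{1/p}\le2L^{1/p-1}e^{(p-1)u_0^2\tau_s/2}\le Ce^{-(\sqrt2-u_0)^2\tau_s/2}.$$

This bounds $\mathbb E|V_s-V_{s-1}|$. Adding the octaves, and using $\mathbb E|V_0|\le e^{k^2/2}$, we obtain

$$\mathbb E|V(u+ik)|\le C(1+|k|)\sum_{s=0}^Se^{(k^2-16\delta^2)\tau_s/2}.$$

For $|k|\le3\delta$ the sum is bounded by a convergent geometric series, which gives (6). For $|k|\ge\delta$ we have $k^2(\tau-\tau_s)+16\delta^2\tau_s\ge\delta^2\tau$ in each of the $O(\tau)$ terms, which gives (7). By Cauchy's formula, (6) also bounds each derivative of $V$ for $|u|\le u_0-\delta$ and $|k|\le2\delta$.

Next we relate $V$ to a local measurement. Let $\chi$ be a smooth even function with unit integral, supported in $|x|<r/2$. For real $u$ define

$$\rho(u)=\frac{(2\pi\tau)^{d/2}}N\sum_j\phi_j\,\chi(X_j-\tau u)\,e^{u\cdot X_j-\tau u^2/2}.$$

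This involves only bits within $r/2$ of $\tau u$. For $\phi_j=1$ it is essentially their density divided by its mean. Fourier transforming $\chi$ gives the exact relation

$$\rho(u)=\Big(\frac\tau{2\pi}\Big)^{d/2}\int d^dk\;e^{-\tau k^2/2}\,\hat\chi(k)\,V(u+ik).$$

Let $H(u)$ be the same integral restricted to $|k|\le\delta$. It extends to an entire function. By (6), $\mathbb E|H(z)|\le C$ for $|\mathrm{Re}\,z|\le u_0$ and $|\mathrm{Im}\,z|\le2\delta$. By (7) and the rapid decay of $\hat\chi$,

$$\mathbb E|\rho(u)-H(u)|\le C\tau^{d/2+1}e^{-\delta^2\tau/2}\qquad(|u|\le u_0).\tag{8}$$

Now expand $\hat\chi(k)\,\partial^\beta V(ik)$ about $k=0$. The linear term integrates to zero and the remainder has mean absolute value $O(k^2)$. Hence

$$\mathbb E|\partial^\beta H(0)-\partial^\beta V(0)|\le C/\tau .\tag{9}$$

Finally we continue $H$ from the center of the patch, $u=\gamma$, to any real $v$ with $|v|\le\sqrt2-\eta$. Let $\psi$ map the unit disc conformally onto the set of complex numbers within $\delta/3$ of the interval $[0,1]$, with $\psi(0)=0$ and $\psi'(0)>0$. By symmetry $\psi$ is real on the real axis, and $\psi(\zeta_*)=1$ for some $0<\zeta_*<1$ depending only on $\delta$. By Schwarz's lemma, $|\psi(\zeta)|\le2|\zeta|$. Define

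$$g(\zeta)=H\big(\gamma+(v-\gamma)\psi(\zeta)\big).$$

Since $|v-\gamma|<3$, the argument stays within $\delta$ of the real segment from $\gamma$ to $v$. Thus $\mathbb E|g(\zeta)|\le C$ throughout the disc, and $g(\zeta_*)=H(v)$.

Put $h=r/(12\tau)$ and take nodes $\zeta_\nu=\nu h/m$, for $\nu=0,\dots,m$. The corresponding points $u_\nu=\gamma+(v-\gamma)\psi(\zeta_\nu)$ satisfy $\tau|u_\nu-\gamma|\le r/2$. Each $\rho(u_\nu)$ is therefore measured inside the patch.

Let $\lambda_\nu$ be the Lagrange weights which extrapolate from these nodes to $\zeta_*$. They obey

$$\sum_\nu|\lambda_\nu|\le\sum_\nu\frac{(m/h)^m}{\nu!\,(m-\nu)!}\le\Big(\frac{2e}h\Big)^m .$$

Hermite's formula for the interpolation error is

$$g(\zeta_*)-\sum_\nu\lambda_\nu g(\zeta_\nu)=\oint\frac{d\zeta}{2\pi i}\,\frac{g(\zeta)}{\zeta-\zeta_*}\prod_\nu\frac{\zeta_*-\zeta_\nu}{\zeta-\zeta_\nu}.$$

Take the contour $|\zeta|=(1+\zeta_*)/2$. For large $\tau$ each factor in the product is bounded in modulus by a fixed number less than 1. The mean absolute error is then at most $Ce^{-cm}$.

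Fix any $0<\theta\le\delta^2/4$ and let $m$ be the integer part of $\theta\tau/\ln(2e/h)$. Then $\sum|\lambda_\nu|\le e^{\theta\tau}$, and the noise (8) is still exponentially small after multiplication by the weights. We conclude that

$$\mathbb E\,\Big|H(v)-\sum_\nu\lambda_\nu\,\rho(u_\nu)\Big|\le Ce^{-c\tau/\ln\tau}.\tag{10}$$

By (8) the same bound holds with $\rho(v)$ in place of $H(v)$. One patch thus determines the normalized density at any other interior point of the disc.

To finish, replace $\partial^\beta H(0)$ by a finite difference of step $1/\tau$. The mean error is $O(1/\tau)$, because the derivatives of $H$ near the origin are bounded in mean. Use (10) for each value of $H$ in the difference. The errors are multiplied by $O(\tau^{|\beta|})$ and remain negligible. The result has the form $N^{-1}\sum\phi_jF(X_j)$, with $F$ supported in the patch and independent of $\phi$. Together with (9), this proves (4).

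## IV. The Falling String

Now let the string fall toward a horizon of surface gravity $1/4M$. An outside observer with fixed resolution in $t$ resolves the modes up to $n\propto e^{t/4M}$ [3,5], so

$$\tau=t/4M+O(1).$$

The light cone time of the string tends to a finite value as $t\to\infty$. Its state therefore converges in norm, and (3) applies to the limiting state. Restoring $\alpha'$ gives (1) and the three properties of Section I.

The root mean square radius plays no part in this. A disc of radius $R/2$ contains all of the string except an exponentially small fraction, yet it has $f_A\to1/q$. Nor does the spreading make local regions forget the initial state, since every patch keeps its record indefinitely.

The diffusive radius does govern the worldsheet fermions of a superstring. The retained modes of one real component define Majorana operators $S_j$ on the bits, with $\{S_j,S_{j'}\}=2\delta_{jj'}$. A given mode is $S_\phi=N^{-1/2}\sum\phi_jS_j$, where $\phi$ is a fixed real trigonometric polynomial. If $S_{\phi,A}$ is the part of the sum with $X_j\in A$, then

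$$(S_\phi-S_{\phi,A})^2=\frac1N\sum_{X_j\notin A}\phi_j^2 .$$

The right side is bounded, and its mean tends to zero whenever the probability for a given bit to be in $A$ tends to one. So $S_{\phi,A}\to S_\phi$ strongly for a disc of radius much larger than $\sqrt\tau$. The same is true for the exterior of a disc of radius much smaller than $\sqrt\tau$.

The filling time can be found exactly when the horizon is a flat cubic torus of side $W$. The greatest distance from the point of impact is $D=\sqrt d\,W/2$. Take an unwound string, and let $W$ and $\tau$ grow with a fixed ratio.

If $\sqrt2\,\tau<D$, a neighborhood of the farthest point is empty with probability tending to one. It contains no information.

If $\sqrt2\,\tau>D$, every point of the fundamental cube lies inside the disc. A detector on the torus measures the periodic extension of $F$, so we must check that the images are harmless. Fix $\gamma$ with $\tau\gamma$ in the interior of the cube. On the patch,

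$$u\cdot x-\tau u^2/2\le x^2/2\tau\le\tau\gamma^2/2+C,$$

so the construction above gives $|F|\le\tau^Ce^{(\theta+\gamma^2/2)\tau}$. All other images of the patch are farther from the origin, by an amount proportional to $\tau$. The probability that a given bit lies in one of them is therefore at most $Ce^{-(\gamma^2/2+c_1)\tau}$, for some $c_1>0$. Choosing $\theta<c_1$ makes their contribution exponentially small.

Thus (4) holds at every location except possibly on the faces of the cube, a set of measure zero. Every such patch has the full record, and operators commuting with its bit densities obey the upper bounds of case (b). To leading order the filling time is

$$t_{\rm fill}=\frac{4MD}{\sqrt{2\alpha'}} .\tag{11}$$

For a Schwarzschild black hole, the flat approximation of [3] with $D=2\pi M$ gives

$$t_{\rm fill}\sim M^2/\sqrt{\alpha'} .$$

This is shorter than the diffusive time $M^3/\alpha'$ by a factor of order $\sqrt{\alpha'}/M$. On the sphere it is an estimate rather than a theorem, because curvature has been neglected.

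These results concern the free string with a sharp mode cutoff. They do not resolve the structure of the edge of the disc on scales small compared with $R$, and the measurement in (4) requires great precision. Interactions become important in the core at $t\sim M\ln(1/g_s^2)$ [5], so (11) describes the physical filling time only when $D/\sqrt{\alpha'}\ll\ln(1/g_s^2)$.

At later times fast scrambling is expected [18]. A small region then knows nothing, and a region with more than half of the degrees of freedom knows everything. Case (b) fails both conditions, so the free spreading of a string is not scrambling. How interactions erase the local records is left open.

## V. Acknowledgements

The model and the question are due to Susskind [3]. The use of an analytic martingale and Fourier inversion to describe a local density follows Biggins [9]. That redundant records leave only classical information accessible is the central idea of quantum Darwinism [19].
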